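\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{disc}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Extindex}{Ext-index}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{thm}

\begin{document}

\title[Minimal multiplicity and localization of AB rings]
{Minimal multiplicity and the localization problem for AB rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lyle and Nasseh proved that over every field there is a complete local AB ring of dimension $1$ whose localization at a prime ideal is not AB. We give a short, self-contained proof. Our ring is obtained by rescaling a basis of an artinian algebra that is not AB, and it is AB because it is a Gorenstein ring of minimal multiplicity.
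\end{abstract}

\maketitle

\section{Introduction}

All rings in this note are commutative and noetherian, and all modules are finitely generated. For a ring $R$, let $\Extindex(R)$ be the supremum of the integers $n$ for which some pair of $R$-modules $M,N$ satisfies
$$
\Ext^n_R(M,N)\neq 0\qquad\text{and}\qquad \Ext^i_R(M,N)=0\ \text{ for all } i>n.
$$
Finiteness of this number is called the \emph{uniform Auslander condition}. A Gorenstein local ring satisfying it is an \emph{AB ring} in the terminology of Huneke and Jorgensen~\cite{HJ03}.
\vspace{2mm}

Two families of AB rings appear already in~\cite{HJ03}. One consists of the complete intersections. The other consists of the Gorenstein local rings of minimal multiplicity, meaning those whose multiplicity exceeds their embedding codimension by $2$; in dimension zero, this says that the maximal ideal $\n$ satisfies $\n^3=0\neq\n^2$. Further examples were found by \c{S}ega~\cite{Se03}. In the opposite direction, Jorgensen and \c{S}ega~\cite{JS04} showed that the Gorenstein algebra $A_\alpha$ of Gasharov and Peeva~\cite{GP90}, which has Hilbert function $(1,5,5,1)$, is not AB when the scalar $\alpha$ has infinite multiplicative order.
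\vspace{2mm}

Huneke and Jorgensen~\cite[Section 6]{HJ03} asked whether localizations of AB rings are AB. Outside the Gorenstein case, the uniform Auslander condition was shown not to localize in~\cite{NS19}. The question itself was recently answered by Lyle and Nasseh~\cite{LN26}: for every field $k$, there is a complete local Gorenstein $k$-algebra of dimension $1$ that is AB, but whose localization at its minimal prime is not. They put $\alpha=1+t$ in the equations of $A_\alpha$, check flatness over $k[\![t]\!]$, and then must prove that the closed fiber is AB. For this they construct an embedded deformation of that fiber, which takes a second flatness computation, and cut it down by a different parameter. They apply a result of~\cite{Se03} to the quotient and carry the conclusion back through three changes of rings.
\vspace{2mm}

We prove the same theorem with a ring whose closed fiber already has minimal multiplicity. Take $A_t$ over $k(\!(t)\!)$, with its variables $x_i$, a socle generator $s$, and the basis $y_i$ of degree $2$ dual to the $x_i$. Multiply the $x_i$ and $s$ by $t$, and let $R$ be the $k[\![t]\!]$-span of the resulting basis $1,x_i,y_i,s$. Inverting $t$ gives back $A_t$, while modulo $t$ the only surviving products in positive degrees are $x_iy_i=s$. Flatness holds by construction, and no auxiliary deformation is needed. Degenerations of Gorenstein algebras to algebras with Hilbert function $(1,n,1)$ are known; see Hoyois, Jelisiejew, Nardin, and Yakerson~\cite[Section 4]{HJNY22}. Our observation is that such a degeneration solves the localization problem. We also prove the special cases of~\cite{HJ03} and~\cite{JS04} that we need, so the argument assumes only textbook commutative algebra.

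\section{The counterexample}

We define the ring by its multiplication table, without reference to $A_\alpha$.

\begin{convention}\label{conv}
Fix an arbitrary field $k$, and set $V=k[\![t]\!]$ and $K=k(\!(t)\!)$. For $1\leq i,j,l\leq 5$, define $c_{ijl}\in V$, symmetric in the three indices, by
$$
c_{125}=c_{133}=c_{144}=1,\qquad c_{233}=-t,\qquad c_{244}=-1,
$$
and by $c_{ijl}=0$ when $(i,j,l)$ is not a permutation of one of these triples. Let $R$ be the free $V$-module with basis $1,x_1,\dots,x_5,y_1,\dots,y_5,s$. Give it the commutative $V$-bilinear product with identity $1$ for which
\begin{equation}\label{product}
x_ix_j=t\sum_{l=1}^5c_{ijl}\,y_l,\qquad x_iy_j=\delta_{ij}s,\qquad y_iy_j=x_is=y_is=s^2=0.
\end{equation}
This product respects the grading in which $1,x_i,y_i,s$ have degrees $0,1,2,3$. Associativity therefore needs checking only on triples of the $x_i$, where it holds because $(x_ix_j)x_l=tc_{ijl}s$ is symmetric in $i,j,l$. Let $\p$ be the ideal of $R$ spanned by the basis elements of positive degree, and set $U=R/tR$. We write $\ell(-)$ for length.
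\end{convention}

\begin{prop}\label{gor}
$R$ is a complete local Gorenstein ring of dimension $1$, the ideal $\p$ is prime, and $t$ is a non-zero-divisor. Moreover, $\ell(U)=12$, and the maximal ideal $\n$ of $U$ satisfies $\n^2=\Soc U=ks$.
\end{prop}

\begin{proof}
The ring $R$ is free of rank $12$ over $V$, with $\p^4=0$ and $R/\p=V$. So it is complete local of dimension $1$, the ideal $\p$ is prime, $t$ is a non-zero-divisor, and $\ell(U)=12$. In $U$, the only non-zero products in~\eqref{product} are $x_iy_i=s$. Thus $\n^2=ks\subseteq\Soc U$, and an element $u=\sum a_ix_i+\sum b_iy_i+cs$ of $\n$ has $uy_i=a_is$ and $ux_i=b_is$. Hence $\Soc U=ks$, so $U$ and $R$ are Gorenstein.
\end{proof}

Given Proposition~\ref{gor}, the next theorem is an instance of~\cite[Theorem 3.6]{HJ03} (Theorem 3.5 in the arXiv version). The proof below is a shortened form of the one given there, whose recursion for Betti numbers comes from Lescot~\cite{Le85}.

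\begin{thm}\label{isAB}
If $M$ and $N$ are $R$-modules with $\Ext^{i\gg0}_R(M,N)=0$, then one of them has projective dimension at most $1$. In particular, $R$ is an AB ring.
\end{thm}

\begin{proof}
We first work over $U$.
\vspace{2mm}

\noindent\textbf{Claim}: If $\Ext^{i\gg0}_U(X,Y)=0$, then $X$ or $Y$ is a free $U$-module.
\vspace{2mm}

\noindent Suppose that neither is free. Since $U$ is self-injective and $\n^3=0$, we may replace $Y$ by its first syzygy and assume that $Y\neq0=\n^2Y$; then $Y$ is still not free. Let $(F,\partial)$ be the minimal free resolution of $X$, let $b_i>0$ be the rank of $F_i$, and set $X_i=\im\partial_i\subseteq\n F_{i-1}$.

The differential $Y^{b_i}\to Y^{b_{i+1}}$ of $\Hom_U(F,Y)$ kills $(\n Y)^{b_i}$ and takes values in $(\n Y)^{b_{i+1}}$. The complex is exact in high degrees, so for $i\gg0$ these two submodules are the kernel and the image, and $(Y/\n Y)^{b_i}\cong(\n Y)^{b_{i+1}}$. Thus $b_{i+1}/b_i$ equals a fixed rational number $\gamma$ for all $i\gg0$.

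No $X_i$ has $k$ as a direct summand, since otherwise $\Ext_U^{j\gg0}(k,Y)=0$, which makes $Y$ injective and hence free. Therefore $\Soc X_i\subseteq\n X_i$. For $i\geq2$, minimality gives $\Soc F_{i-1}\subseteq\ker\partial_{i-1}=X_i$, so
$$
\Soc F_{i-1}\subseteq\n X_i\subseteq\n^2F_{i-1}=\Soc F_{i-1}.
$$
Hence $\ell(X_i)=b_i+b_{i-1}$. Counting lengths in $0\to X_{i+1}\to F_i\to X_i\to0$ yields $12b_i=b_{i+1}+2b_i+b_{i-1}$, and so $\gamma^2-10\gamma+1=0$. This equation has no rational root, which proves the claim.
\vspace{2mm}

Now let $M'$ and $N'$ be the first syzygies of $M$ and $N$, so that $t$ is regular on both. As $R$ has injective dimension $1$, we have $\Ext_R^{i\gg0}(M',N')=0$, and therefore $\Ext_R^{i\gg0}(M',N'/tN')=0$. The minimal free resolution of $M'$ reduces modulo $t$ to that of $M'/tM'$ over $U$, so $\Ext_U^{i\gg0}(M'/tM',N'/tN')=0$. By the claim, $M'/tM'$ or $N'/tN'$ is free over $U$. Since reduction modulo a regular element preserves Betti numbers, $M'$ or $N'$ is free over $R$. This is the first assertion. In either case $\Ext^i_R(M,N)=0$ for all $i>1$, because a module of finite projective dimension over $R$ has injective dimension at most $1$.
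\end{proof}

The matrices and test modules in the next proof are those of Jorgensen and \c{S}ega~\cite[Sections 2 and 3]{JS04}.

\begin{thm}\label{notAB}
The ring $R_\p$ has infinite $\Ext$-index, so it is not AB.
\end{thm}

\begin{proof}
The ring $A=R[1/t]=R\otimes_VK$ is local with nilpotent maximal ideal $\p A$, so $R_\p=A$. By~\eqref{product}, the non-zero products $x_ix_j$ are
\begin{equation}\label{table}
\begin{gathered}
x_1x_2=ty_5,\qquad x_1x_3=ty_3,\qquad x_1x_4=ty_4,\qquad x_1x_5=ty_2,\\
x_2x_3=-t^2y_3,\qquad x_2x_4=-ty_4,\qquad x_2x_5=ty_1,\\
x_3^2=t(y_1-ty_2),\qquad x_4^2=t(y_1-y_2).
\end{gathered}
\end{equation}
Thus $x_1^2=x_2^2=x_3x_4=(tx_1+x_2)x_3=(x_1+x_2)x_4=0$, and we have a complex
$$
G:\quad\cdots\xrightarrow{\ d_3\ }A^2\xrightarrow{\ d_2\ }A^2\xrightarrow{\ d_1\ }A^2\to0,
\qquad
d_i=\begin{pmatrix}x_1&t^ix_3\\x_4&x_2\end{pmatrix}.
$$
Write $A$ as the direct sum of the $K$-subspaces
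$$
W_0=\langle1,x_1,x_2,y_5\rangle,\qquad
W_1=\langle x_3,x_4,y_3,y_4\rangle,\qquad
W_2=\langle x_5,y_1,y_2,s\rangle.
$$
By~\eqref{product} and~\eqref{table}, each of $x_1,x_2$ maps each $W_j$ to itself with rank $2$, while $x_3,x_4$ map $W_j$ into $W_{j+1}$, where $W_3=0$. So $d_i$ is block triangular on $A^2=\bigoplus_jW_j^{\oplus2}$, with three diagonal blocks of rank $4$, and its rank over $K$ is at least $12$. Since $\dim_KA^2=24$, the complex $G$ is a free resolution of $M=\coker d_1$.

For $q\geq1$, make $N_q=K[\varepsilon]/(\varepsilon^2)$ an $A$-module through the $K$-algebra map
$$
x_1,x_2,x_4\mapsto\varepsilon,\qquad x_3\mapsto t^{-q}\varepsilon,\qquad x_5,y_1,\dots,y_5,s\mapsto0.
$$
Then $d_i^*=\Hom_A(d_i,N_q)$ is the endomorphism of $N_q^{\oplus2}$ with matrix
$$
\varepsilon\begin{pmatrix}1&1\\t^{i-q}&1\end{pmatrix}.
$$
If $i\neq q$, then $t^{i-q}\neq1$, so the kernel and image of $d_i^*$ both equal the $2$-dimensional space $\varepsilon N_q^{\oplus2}$. The image of $d_q^*$ has dimension $1$. Hence $\Ext^i_A(M,N_q)=\ker d_{i+1}^*/\im d_i^*$ is zero for $i>q$ and non-zero for $i=q$. As $q$ is arbitrary, $\Extindex(A)=\infty$.
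\end{proof}

Proposition~\ref{gor} and Theorems~\ref{isAB} and~\ref{notAB} together give the theorem of Lyle and Nasseh over every field $k$.

\begin{disc}
The $x_i$ generate $R_\p$ as a $K$-algebra, and by~\eqref{table} they satisfy the ten equations that define $A_\alpha$ in~\cite[Section 2]{JS04}, with $\alpha=t$. Both algebras have dimension $12$ over $K$, so $R_\p\cong A_t$. Thus Theorem~\ref{notAB} can also be quoted from~\cite[Corollary 3.3]{JS04}. For a reader who accepts~\cite{HJ03} and~\cite{JS04}, the whole proof consists of Convention~\ref{conv}, Proposition~\ref{gor}, and this identification.
\end{disc}

\begin{disc}
Our ring has embedding dimension $11$, whereas the ring of~\cite{LN26} has embedding dimension $6$. In exchange, Theorem~\ref{isAB} shows that ours has the trivial vanishing property of~\cite{JS04}, which theirs lacks by~\cite[Remark 2.5]{LN26}. So even this stronger property does not force the localizations of a Gorenstein ring to be AB. Also, the proofs use only that $V$ is a complete discrete valuation ring with uniformizer $t$, residue field $k$, and fraction field $K$. Taking $V=\mathbb{Z}_p$ and $t=p$ gives a counterexample in mixed characteristic.
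\end{disc}

Finally, our ring also recovers~\cite[Corollary 2.8]{LN26}, which disproves Conjecture (P) of Nasseh and Yoshino~\cite{NY09}. As in those papers, the idea is to view a localization as a hypersurface section of a polynomial ring.

\begin{cor}
For an indeterminate $z$, one has $\Extindex(R[z])=\infty$.
\end{cor}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{notAB}. The element $tz-1$ is a non-zero-divisor of $R[z]$ with $R[z]/(tz-1)\cong A$, so there are change of rings exact sequences
$$
\Ext^i_A(M,N_q)\to\Ext^i_{R[z]}(M,N_q)\to\Ext^{i-1}_A(M,N_q)\to\Ext^{i+1}_A(M,N_q).
$$
The outer terms vanish for $i>q$. Hence $\Ext^i_{R[z]}(M,N_q)$ is non-zero for $i=q+1$ and zero for all larger $i$.
\end{proof}

\section*{AI use disclosure}
This note, including its construction and proofs, was produced by the AI model Claude. No computer algebra was used.

\end{document}
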